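\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\eps}{\varepsilon_L}
\newcommand{\one}{\mathbf 1}

\title{\large\bf OPTIMAL CONVERGENCE RATES FOR GEOMETRIC STATISTICS OF POINT PROCESSES WITH FAST DECAY OF DEPENDENCE}
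\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For sums of stabilising scores of a mixing point process over a cube of volume $\alpha$ in $\R^d$, Cong and Xia obtained the Wasserstein rate $\alpha^{1-3\nu/2}(\ln\alpha)^{5d}$ when the variance is $\Omega(\alpha^\nu)$ with $\nu>2/3$. Cong, Xia and Yukich lowered $5d$ to $3d$. We prove that the error, in both the Wasserstein and the Kolmogorov distance, is at most a constant divided by the standard deviation, as soon as the scores in a unit cube have a moment of order greater than three. No lower bound on the variance is assumed: we show that it is either bounded or of exact order $\alpha^{j/d}$ for an integer $j$. With third moments only, the bound acquires the factor $(\ln\alpha)^{3d-j}$, and this exponent is sharp. The results apply to Gibbs and determinantal point processes.
\end{abstract}

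\section{Introduction}

A geometric statistic of a point process $\Xi$ on $\R^d$ adds up the values of a score function over the points in a window, here the cube $\Gamma_\alpha$ of volume $\alpha$. Suppose that each score is determined by nearby points, a property known as stabilisation \cite{PY01}, and that distant parts of $\Xi$ are nearly independent. Then, under moment conditions, the statistic is asymptotically normal if its variance grows like a power of $\alpha$ \cite{BYY19,BYY26}. For Poisson input and volume order variance, the error is $O(\alpha^{-1/2})$ \cite{LSY19}.

For dependent input the known general bounds are weaker. Cong and Xia \cite{CX} introduced a $\beta$-mixing condition, called EDD, under which they bounded the Wasserstein distance by $O(\alpha^{1-3\nu/2}(\ln\alpha)^{5d})$, provided the variance is $\Omega(\alpha^\nu)$ with $\nu>2/3$. The best bound we know in this generality is that of Cong, Xia and Yukich \cite{CXY26}. It has $3d$ in place of $5d$ and the same restriction on $\nu$. For rarefied Gibbs processes, \cite{XY15} gives the Kolmogorov rate $\alpha^{-1/2}(\ln\alpha)^{2d}$, and Hirsch, Otto and Svane \cite{HOS26} record as open whether the logarithm can be avoided for Gibbs input. One logarithm is lost in \cite{DGTT} for linear statistics of determinantal processes. The optimal Wasserstein bounds of \cite{LA22} for random fields need mixing coefficients that do not grow with the sets involved, which the EDD does not provide.

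In this paper we determine the rate. With slightly more than three moments, both distances are $O(1/\sigma_\alpha)$, where $\sigma_\alpha^2$ is the variance, whatever its order. This is the best possible bound. With exactly three moments, which is what the hypotheses of \cite{CX} give, a logarithm is necessary and we find its exponent. Strong mixing is enough, and in the first case it need only be faster than every power. We also show that an unbounded variance has exact order $\alpha^{j/d}$ for an integer $j$. This extends the volume and surface order asymptotics of \cite{BYY19}; see \cite{KY24} for related results on random measures. The bound $O(1/\sigma_\alpha)$ is proved for scores computed from the whole process or from its restriction to the window. For scores that depend on the window in an arbitrary way it is false, and there we only improve the exponent $3d$ to the sharp value $2d$.

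The proof treats low and high frequencies separately. At low frequencies we use a differential equation for the characteristic function, as in the method of Stein and Tikhomirov \cite{Tik80}. We derive it with the duplication trick of statistical mechanics \cite{Syl75}, and show that only the cells near the $j$-dimensional faces of the window contribute to it. At high frequencies we use stationarity. Translating the window changes the statistic by something like a random walk but does not change its law. Averaging over translations, in the spirit of van der Corput's inequality, therefore smooths the law by the occupation measure of that walk.

Section~\ref{general} states the results. Section~\ref{processes} gives examples of input processes, including one that shows sharpness, and Section~\ref{applications} contains applications. The main results are proved in Section~\ref{proofs}. Theorem numbers in \cite{CX} refer to its first arXiv version.

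\section{General results}\label{general}

Let $\Xi$ be a stationary simple point process on $\R^d$ with positive intensity. Its points may carry marks, not necessarily independent, which we suppress from the notation. We write $\Xi_A$ for its restriction to $A$ and $\F_A:=\sigma(\Xi_A)$. Distances are taken in the maximum norm $|\cdot|$, and $Q(x,t):=x+[-t,t]^d$. A \emph{box} is a product of $d$ intervals of length at least one, which may be unbounded and may or may not contain their endpoints. A non-increasing function $\psi:[0,\infty)\to(0,\infty)$ is \emph{fast decreasing} if $\psi(t)=O(t^{-K})$ for every $K$.

Let $\eta(x,\mathscr X)$ be a measurable, translation invariant score function. For a box $\Lambda$, put $\Xi[\Lambda]:=\Xi$ in the \emph{unrestricted case} and $\Xi[\Lambda]:=\Xi_\Lambda$ in the \emph{restricted case}. In both cases let
$$\eta_\Lambda(x):=\one_{x\in\Lambda}\,\eta(x,\Xi[\Lambda]),\qquad W(\Lambda):=\sum_{x\in\Xi}\eta_\Lambda(x),\qquad W_\alpha:=W(\Gamma_\alpha),\qquad\sigma_\alpha^2:=\Var(W_\alpha),$$
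where $\Gamma_\alpha:=[-\frac12\alpha^{1/d},\frac12\alpha^{1/d}]^d$. For a random variable $W$, we write $\err(W)$ for the larger of the Wasserstein distance $d_W$ and the Kolmogorov distance $d_K$ between $(W-\E W)/\sqrt{\Var W}$ and a standard normal variable. Always $\err(W)\le2$.

In the following assumptions, $\psi_0$ is a fixed fast decreasing function. We say that the \emph{decay is exponential} if $\psi_0(t)=Ce^{-ct}$.

\medskip\noindent{\it A2.0 Fast decay of dependence.} There is $\theta\ge0$ such that, whenever $A\cup B$ can be covered by $n$ unit cubes,
$$|\Pro(E\cap E')-\Pro(E)\Pro(E')|\le n^\theta\psi_0(d(A,B)),\qquad E\in\F_A,\ E'\in\F_B.$$

\noindent{\it A2.1 Stabilisation.} There are random radii $R(x)$, $x\in\Xi$, such that almost surely
$$\eta(x,\Xi[\Lambda])=\eta(x,\Xi[\Lambda]\cap Q(x,t))$$
for all $t\ge R(x)$ and all boxes $\Lambda\ni x$. Moreover, for all $z$ and $t$,
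$$\Pro\big(R(x)>t\text{ for some }x\in\Xi_{Q(z,1)}\big)\le\psi_0(t).$$

\noindent{\it A2.2 Moment condition.} There is a translation invariant score $\eta^*(x)=\eta^*(x,\Xi)$ with $|\eta_\Lambda(x)|\le\eta^*(x)$ for all boxes $\Lambda$, and for some $q\ge3$,
$$\E\Big(\sum_{x\in\Xi_{Q(0,1)}}(1+\eta^*(x))\Big)^q<\infty.$$

\begin{re}\label{compare}
In the unrestricted case $\Lambda$ plays no role in A2.1, and we can take $\eta^*=|\eta|$. Exponential stabilisation as in \cite{CX} then gives A2.1 by Campbell's formula, and the EDD gives A2.0 by Lemma~\ref{edd} below. Suppose that the number $N$ of points in $Q(0,1)$ has a moment of order $a$, and that $\eta^*$ has a Palm moment of order $b$. Since $\sum\eta^*\le N^{1-1/b}(\sum(\eta^*)^b)^{1/b}$, H\"older's inequality gives A2.2 with $q=ab/(a+b-1)$, an exponent that also appears in \cite{CXY26}. The hypotheses $a=5$, $b=6$ of \cite{CX} give $q=3$, and raising either number by any amount gives $q>3$. If $N$ has all moments, any $b>3$ gives $q>3$.
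\end{re}

We make no assumption on the variance, because only finitely many orders are possible.

\begin{thm}\label{thmvar}
Assume A2.0--A2.2. There is $j\in\{0,1,\dots,d\}$ such that, as $\alpha\to\infty$, $\sigma_\alpha^2=O(1)$ if $j=0$ and $\sigma_\alpha^2=\Theta(\alpha^{j/d})$ if $j\ge1$.
\end{thm}

Our main result is the following.

\begin{thm}\label{main}
Assume A2.0--A2.2, in the unrestricted or the restricted case. There is a constant $C$ such that the following hold for all $\alpha\ge2$ with $\sigma_\alpha>0$.
\begin{description}
\item{(i)} If $q>3$, then $\err(W_\alpha)\le C/\sigma_\alpha$.
\item{(ii)} If $q=3$ and the decay is exponential, then $\err(W_\alpha)\le C(\ln\alpha)^{3d-j}/\sigma_\alpha$.
\end{description}
\end{thm}

Thus the central limit theorem holds whenever the variance is unbounded. If $\sigma_\alpha^2=\Omega(\alpha^\nu)$ for any $\nu>0$, the bound in (i) is $O(\alpha^{-\nu/2})$. Part (ii) applies under exactly the hypotheses of \cite[Theorem~2.7]{CX}, without the condition on the variance.

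The order in (i) cannot be improved. If $W_\alpha$ is integer valued, its distribution function is constant between integers, so both distances are at least $c/\sigma_\alpha$ when $\sigma_\alpha\ge1$. Proposition~\ref{sharp} shows that every $j\ge1$ occurs and that the exponent in (ii) cannot be lowered.

The papers \cite{CX,CXY26} also allow scores $\eta(x,\Xi,\Gamma_\alpha)$ with arbitrary edge effects. These are covered by the next theorem, with $\xi_z$ the sum of the scores in the cell $z+[0,1)^d$.

\begin{thm}\label{edge}
Assume A2.0 with exponential decay. Let $\bar W_\alpha=\sum_z\xi_z$, where $z\in\Z^d$ runs over the cells that meet $\Gamma_\alpha$ and the $\xi_z$ may depend on $\alpha$. Suppose that, uniformly in $\alpha$, $z$ and $t\ge1$, we have $\E|\xi_z|^3\le C$, and $\xi_z$ coincides with an $\F_{Q(z,t)}$-measurable variable outside an event of probability at most $Ce^{-ct}$. Then
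$$\err(\bar W_\alpha)=O\big(\alpha(\ln\alpha)^{2d}\Var(\bar W_\alpha)^{-3/2}\big).$$
\end{thm}

\begin{re}
The exponent $2d$ is sharp, by Proposition~\ref{sharp} with $j=d$. Theorem~\ref{main} cannot extend to arbitrary edge effects when $d\ge2$. Take a Poisson process with independent marks uniform on $[0,1]$, and let $h^6=\alpha^{1-1/d}$. Give the score $h$ to the points within distance $1$ of $\partial\Gamma_\alpha$ whose mark is below $h^{-6}$, and $0$ to all others. Sixth moments are bounded and the variance diverges, yet $\bar W_\alpha/h$ has a Poisson limit. We do not know whether the logarithm in Theorem~\ref{edge} can be removed when the variance has volume order and higher moments are finite.
\end{re}

\section{Point processes with fast decay of dependence}\label{processes}

\subsection{EDD and determinantal point processes}

Let $\beta_{A,B}$ be the total variation distance between the law of $(\Xi_A,\Xi_B)$ and the product of its marginals. The EDD of \cite{CX} requires
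\begin{equation}\label{eddbound}
\beta_{A,B}\le C(1+\diam A+\diam B)^{\theta}e^{-c\,d(A,B)}
\end{equation}
once $d(A,B)$ exceeds a multiple of the logarithm of the diameters. As $\beta_{A,B}\le1$, this proviso can be dropped after enlarging $C$ and $\theta$.

\begin{lma}\label{edd}
The EDD implies A2.0 with exponential decay.
\end{lma}

\begin{proof}
We may assume $t:=d(A,B)\ge3$. Then the $n$ cubes cut $A\cup B$ into at most $n$ pieces, each contained in $A$ or in $B$. Given a group of pieces, let $g$ be the largest distance at which it can be split into two subgroups. The group has diameter at most $n(g+1)$. If $g\ge t$, we make the two subgroups independent, which by \eqref{eddbound} costs at most $Cn^\theta e^{-ct/2}$ in total variation. After fewer than $n$ such steps, each group lies in $A$ or in $B$. So the law of $(\Xi_A,\Xi_B)$ is within $Cn^{\theta+1}e^{-ct/2}$ of a product law.
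\end{proof}

Hence A2.0 holds for the rarefied Gibbs processes, finitely dependent processes and Boolean models of \cite[Section~3]{CX}. Now let $\Xi$ be a stationary determinantal process whose kernel $\mathcal K$ is Hermitian and locally of trace class, with spectrum in $[0,1]$. By \cite[Corollary~4.2]{PDL19}, the left side of A2.0 is at most
$$\Vol(A)\Vol(B)\sup_{x\in A,\,y\in B}|\mathcal K(x,y)|^2.$$
So A2.0 holds whenever $|\mathcal K(x,y)|$ is bounded by a fast decreasing function of $|x-y|$. This includes the Ginibre process.

\subsection{A cluster process that needs the logarithm}

\begin{prop}\label{sharp}
For each $1\le j\le d$ there are an EDD point process whose counts have fifth moments, and a translation invariant score of finite range with a sixth Palm moment, with the following property. In the unrestricted case $\sigma_\alpha^2=\Theta(\alpha^{j/d})$ and, along a sequence $\alpha\to\infty$,
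$$d_W\Big(\frac{W_\alpha-\E W_\alpha}{\sigma_\alpha},N(0,1)\Big)\ge\frac{c\,(\ln\alpha)^{3d-j}}{(\ln\ln\alpha)^2\,\sigma_\alpha}.$$
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the standard basis, $v_+=\sqrt2e_1$ and $v_-=\sqrt3e_1$. For $m\in\{2,4,8,\dots\}$ we define a cluster of type $m$. For each $z\in\{1-m,\dots,m\}^d$ it contains the $8^m$ points $x=z+le_1/(4\cdot8^m)$, $1\le l\le8^m$. For each such $x$ it also contains the point $x+v_{\varsigma(z)}$, where $\varsigma(z)=\prod_{i>j}\operatorname{sgn}(z_i-\frac12)$. Let $\Xi$ be the union of such clusters, translated by independent Poisson processes of intensities $p_m=(\ln m)^{-2}m^{-d}8^{-5m}$. Let $N(x)$ be the number of $y\in\Xi_{Q(x,1/4)}$ with $y-x\in\mathbb Q^d$, and put
$$\eta(x,\Xi)=N(x)^{2/3}\big(\one_{x+v_+\in\Xi}-\one_{x+v_-\in\Xi}\big).$$
Almost surely different clusters do not affect each other's scores. The points $x$ above have score $4^m\varsigma(z)$ and the others have score $0$.

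The first five cumulants of the count in a unit cube, and the sixth Palm moment of $\eta$, are at most $C\sum_mp_mm^d8^{5m}<\infty$. The expected number of clusters meeting both $A$ and $B$ is at most $C(1+\diam A)^de^{-c\,d(A,B)}$. Deleting them makes $\Xi_A$ and $\Xi_B$ independent, so the EDD holds.

Put $L=\alpha^{1/d}$, and let $f_m(w)$ be the contribution to $W_\alpha$ of a cluster of type $m$ translated by $w$. Then $|f_m|\le(2m)^d32^m$. The signs cancel unless the cluster is cut by a face of $\Gamma_\alpha$ in each direction $i>j$, so $f_m$ vanishes outside a set of volume $C(L+m)^jm^{d-j}$. If $L\ge10m$, then $|f_m|\ge cm^d32^m$ on a set of volume $cL^jm^{d-j}$: take $w$ well inside $\Gamma_\alpha$ in the directions $i\le j$, and within $m/2$ of a face in the others. Hence $\sigma_\alpha^2=\sum_mp_m\int f_m^2=\Theta(L^j)$.

The variable $W_\alpha$ is compound Poisson. Let $\mu$ be its L\'evy measure, and choose $L^{j/2}=m^d32^m$. Then $m=\Theta(\ln\alpha)$ and
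$$\ln\big|\E e^{iW_\alpha/\sigma_\alpha}\big|+\frac12=\int\Big(\cos\frac y{\sigma_\alpha}-1+\frac{y^2}{2\sigma_\alpha^2}\Big)\mu(dy)\ge cp_mL^jm^{d-j}=\frac{c\,m^{3d-j}}{(\ln m)^2L^{j/2}},$$
because the integrand is non-negative, and bounded below when $|y|\ge c\sigma_\alpha$. Since sine and cosine are Lipschitz, the claim follows.
\end{proof}

Keeping only the clusters with $m=2$ gives, for each $j\ge1$, an integer valued statistic with all moments and variance $\Theta(\alpha^{j/d})$.

\begin{re}
The case $j=d$ shows that the bound $O(\alpha^{-1/2})$ stated for range-bound scores in \cite[Theorem~2.7(i)]{CX} cannot hold under the moment conditions given there. The proof applies, with a constant radius, an estimate established for radii of order at least $\ln\alpha$. By Theorem~\ref{main}(i), the bound is correct under slightly higher moments.
\end{re}

\section{Applications}\label{applications}

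\subsection{Nearest neighbour graphs}

Fix $k\ge1$, and join each point of $\Xi_{\Gamma_\alpha}$ to its $k$ nearest Euclidean neighbours in $\Xi_{\Gamma_\alpha}$, breaking ties lexicographically. Let $W_\alpha$ be the total edge length of the resulting undirected graph.

\begin{thm}\label{knn}
If $\Xi$ satisfies A2.0 and its count in a unit cube has a moment of order $a>3$, then $\err(W_\alpha)\le C/\sigma_\alpha$.
\end{thm}

\begin{proof}
Let $\eta(x,\mathscr X)$ be the sum of the distances from $x$ to its $k$ nearest neighbours, with weight $1/2$ for mutual neighbours. We check A2.1 and A2.2 in the restricted case.

Tile $\R^d$ by cubes of side $1/3$. Let $t(x)$ be the least integer $t\ge3$ such that every axis-parallel row of $t$ tiles starting in $Q(x,1)$ contains at least $k+1$ points. A box $\Lambda\ni x$ either lies in $Q(x,t(x))$ or contains such a row inside $Q(x,t(x))$. So we can take $R(x)=2\sqrt d\,t(x)$, and $|\eta_\Lambda(x)|\le k\sqrt d\,t(x)$ for all boxes.

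A row of $t$ tiles with at most $k$ points has an empty stretch of about $t/(k+1)$ tiles. This stretch contains $c\sqrt t$ tiles at mutual distances at least $c\sqrt t$. By A2.0, the probability of this event is at most $Ce^{-c\sqrt t}+Ct^{\theta+1}\psi_0(c\sqrt t)$, which is fast decreasing. This gives A2.1, and A2.2 for every $q\in(3,a)$.
\end{proof}

The theorem covers the Gibbs and determinantal processes of Section~\ref{processes}, whose counts have all moments. For the Gibbs processes in \cite[Theorem~4.1(a)]{CX} the variance has volume order. The rate $\alpha^{-1/2}(\ln\alpha)^{5d}$ given there therefore improves to $\alpha^{-1/2}$, in both distances.

\subsection{Absolutely regular sequences}

The Berry--Esseen rate $n^{-1/2}$ is known under uniform mixing \cite{Rio96} and under physical dependence conditions \cite{Jir16}. Tikhomirov's bound \cite{Tik80} for exponentially strongly mixing sequences has a logarithmic factor; see also \cite{LS09}. Our proof removes it under $\beta$-mixing.

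\begin{cor}
Let $(\xi_l)_{l\in\Z}$ be strictly stationary, with $\beta$-mixing coefficients $\beta(t)=O(t^{-K})$ for every $K$. If $\E|\xi_0|^q<\infty$ for some $q>3$ and $\liminf_n\Var(\xi_1+\dots+\xi_n)/n>0$, then $\err(\xi_1+\dots+\xi_n)=O(n^{-1/2})$.
\end{cor}

\begin{proof}
Place at each $l\in\Z$ a point with mark and score $\xi_l$. Splitting $A\cup B$ into runs from $A$ and from $B$ gives A2.0, and A2.1 and A2.2 are clear. When $d=j=1$ and the window has integer length, the proof of Theorem~\ref{main}(i) uses only windows of integer length and invariance under integer translations. So it applies unchanged.
\end{proof}

\section{The proofs of the auxiliary and main results}\label{proofs}

The constants $C,c>0$ and the fast decreasing function $\psi$ may change from line to line, but do not depend on the window. When the decay is exponential, $\psi$ has the form $Ce^{-ct}$. We may assume $q\le4$. We use A2.0 through Davydov's inequality (see \cite[Section~2.3]{PDL19}). If $F$ is $\F_A$-measurable, $F'$ is $\F_B$-measurable and $1/p+1/p'<1$, it gives, with $n$ as in A2.0,
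\begin{equation}\label{dav}
|\Cov(F,F')|\le n^\theta\psi(d(A,B))\|F\|_p\|F'\|_{p'}.
\end{equation}

Put $L:=\alpha^{1/d}$. By stationarity we may replace $\Gamma_\alpha$ by $\Lambda_L:=[0,L)^d$. For $z\in\Z^d$, let $X_z^\Lambda$ be the centred sum of $\eta_\Lambda(x)$ over the points in the cell $z+[0,1)^d$. By A2.2, $\|X_z^\Lambda\|_q\le C$. We write
$$X_z:=X_z^{\Lambda_L},\qquad S:=\sum_{z\in\Lambda_L\cap\Z^d}X_z,\qquad\sigma^2:=\sigma_\alpha^2=\E S^2.$$

\subsection{The order of the variance}

\begin{lma}\label{basic}
Let $3/2<p<q$ and $t\ge1$. The following hold uniformly over boxes $\Lambda,\Lambda'$.
\begin{description}
\item{(a)} $\|X_z^\Lambda-\E[X_z^\Lambda\mid\F_{Q(z,t)}]\|_p\le\psi(t)$. If $\Lambda$ and $\Lambda'$ agree in $Q(z,t)$, then $\|X_z^\Lambda-X_z^{\Lambda'}\|_p\le\psi(t)$.
\item{(b)} If $F$ is $\F_{Q(z,t)}$-measurable, then $|\Cov(F,X_y^\Lambda)|\le\|F\|_p\psi(|y-z|)$ for $|y-z|\ge3t/2$. Hence $\sum_y|\Cov(F,X_y^\Lambda)|\le Ct^d\|F\|_p$.
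\item{(c)} $|\E X_z^\Lambda X_y^{\Lambda'}|\le\psi(|y-z|)$. If $q>3$, then $|\E X_zX_yX_{y'}|\le\psi(\diam\{z,y,y'\})$.
\end{description}
\end{lma}

\begin{proof}
Outside an event of probability $\pi:=\psi_0(t-1)$, the uncentred cell sum equals an $\F_{Q(z,t)}$-measurable variable. Truncating that variable at $\pi^{-1/q}$ gives an approximation with $L^p$ error at most $C\pi^{1/p-1/q}$. The conditional expectation does at most twice as badly. Outside the same event, the uncentred sums for $\Lambda$ and $\Lambda'$ agree. This proves (a).

For (b), replace $X_y^\Lambda$ by its conditional expectation given $\F_{Q(y,|y-z|/6)}$ and use \eqref{dav}. Part (c) follows in the same way, because one of any three points is at distance at least half their diameter from the other two.
\end{proof}

Let $j$ be the largest $i\in\{1,\dots,d\}$ with $\liminf_{L\to\infty}\sigma^2/L^i>0$, and let $j=0$ if there is none. For $z\in\Lambda_L\cap\Z^d$, let $\dep(z)$ be the $(j+1)$th largest of the $d$ numbers $\min(z_i,L-z_i)$, with $\dep(z):=0$ if $j=d$. Then
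\begin{equation}\label{count}
\#\{z:\dep(z)\le t\}\le CL^j(1+t)^{d-j}.
\end{equation}
The next lemma says that anything observed at a deep location is almost uncorrelated with $S$.

\begin{lma}\label{screen}
Let $3/2<p<q$, $t\ge1$ and $\dep(z)>2t$. If $F$ is $\F_{Q(z,t)}$-measurable, then $|\Cov(F,S)|\le\|F\|_p\psi(t)$.
\end{lma}

\begin{proof}
By truncation we may assume that $F$ is bounded. Let $J$ be a set of $j+1$ directions with $\min(z_i,L-z_i)>2t$. Let $\Lambda^+$ be a cube of side $\lambda\ge4L$ that is centred at $z$ in the directions of $J$, and in each other direction extends $\Lambda_L$ from the face nearest to $z$. For $v\in\Z^J$ with $|v|\le\lambda/4$, the cubes $\Lambda^++v$ and $\Lambda_L$ agree in $Q(z,2t)$. Apply Lemma~\ref{basic}(a) to the cells with $|y-z|\le3t/2$ and Lemma~\ref{basic}(b) to the others. This gives
$$|\Cov(F,S)-\Cov(F,W(\Lambda^++v))|\le\|F\|_p\psi(t).$$
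By stationarity, the average over $v$ of the second covariance is $\Cov(\bar F,W(\Lambda^+))$, where $\bar F$ is the average of at least $c\lambda^{j+1}$ lattice translates of $F$. By \eqref{dav}, $\Var\bar F\le C_F\lambda^{-j-1}$. By the definition of $j$, $\Var W(\Lambda^+)/\lambda^{j+1}\to0$ along some sequence $\lambda\to\infty$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lma}\label{cum}
We have $|\E X_zS|\le\psi(\dep(z))$. If $q>3$, then also $|\E X_zS^2|\le\psi(\dep(z))$.
\end{lma}

\begin{proof}
By Lemma~\ref{basic}(c) both quantities are bounded, so we may assume $t:=\dep(z)/3\ge1$. Let $F=X_z$ and $p=2$. If $q>3$, consider also $F=X_zX_y$ with $|y-z|\le t/2$ and $3/2<p<q/2$. Put $F_{t'}:=\E[F\mid\F_{Q(z,t')}]$, so that $\|F-F_{t'}\|_p\le\psi(t')$ for $t'\ge t$. Telescoping over the radii $t,2t,4t,\dots$ and using Lemma~\ref{basic}(b), we get $|\Cov(F-F_t,S)|\le\psi(t)$. With Lemma~\ref{screen}, this gives $|\Cov(F,S)|\le\psi(t)$.

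Finally, $\E X_zS^2=\sum_y\Cov(X_zX_y,S)$, and the terms with $|y-z|>t/2$ add up to at most $\psi(t)$ by Lemma~\ref{basic}(c).
\end{proof}

\noindent{\it Proof of Theorem~\ref{thmvar}.} By Lemma~\ref{cum} and \eqref{count}, $\sigma^2=\sum_z\E X_zS\le CL^j$. The lower bound for $j\ge1$ holds by the definition of $j$. \qed

\medskip
Theorem~\ref{main} is trivial when $\sigma$ is bounded. From now on $j\ge1$ and $L$ is large. In particular $\sigma\ge cL^{1/2}$.

\subsection{Low frequencies}

Fix a large constant $K$. Let $r=r(L)$ be the least integer $r\ge\ln L$ such that $\psi(r)\le L^{-K}$ for the finitely many functions $\psi$ that occur below. Then $r=L^{o(1)}$, and $r=O(\ln L)$ when the decay is exponential. We write $\eps$ for any quantity that is $O(L^{-K'})$, where $K'\to\infty$ as $K\to\infty$. Such a quantity can absorb any fixed power of $L$. A set is \emph{moderate} if it can be covered by $CL^d$ unit cubes.

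Put $U_z:=\E[X_z\mid\F_{Q(z,r)}]$ and $\tilde S:=\sum_zU_z$, so that $\|S-\tilde S\|_2=\eps$. For $1\le n\le\lceil\ln L\rceil$ define
$$V=V_{z,n}:=\sum_{|y-z|\le3nr}U_y,\qquad c_{z,n}(u):=\frac{\E[U_ze^{iuV}]}{\E e^{iuV}}.$$
We consider only those $u$ for which $h:=|u|(nr)^d$ is below a small constant. Since $\|V\|_3\le C(nr)^d$, the denominator then has modulus at least $1/2$, and $|c_{z,n}|\le C$. For fixed $n$, Taylor's formula and Lemma~\ref{basic} give
\begin{align}
c_{z,n}(u)&=iu\,\E X_zS+O(u^2r^{2d})+\eps,\label{taylor1}\\
c_{z,n}(u)&=iu\,\E X_zS-\tfrac12u^2\,\E X_zS^2+O(|u|^{q-1}r^{3d})+\eps\qquad\text{if }q>3.\label{taylor2}
\end{align}

\begin{lma}\label{shell}
If $F$ is $\F_A$-measurable, where $A$ is moderate and $d(z,A)\ge(3n-1)r$, then
$$\big|\E[U_zFe^{iuV}]-c_{z,n}(u)\E[Fe^{iuV}]\big|\le\|F\|_3\big(C^nh^{\lfloor n/2\rfloor/3}+\eps\big).$$
\end{lma}

\begin{proof}
Let $V_l$ be the sum of the $U_y$ over the shell $3(l-1)r<|y-z|\le3lr$. Let primes denote variables computed from an independent copy of $\Xi$, and put
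$$Z:=(U_z-U_z')Fe^{iu(U_z+U_z')},\qquad\zeta_l:=e^{iu(V_l+V_l')}.$$
For $J\subset\{1,\dots,n\}$ and $V_J:=U_z+\sum_{l\in J}V_l$, we have
\begin{equation}\label{swap}
\E\Big[Z\prod_{l\in J}\zeta_l\Big]=\E[U_zFe^{iuV_J}]\,\E[e^{iuV_J}]-\E[U_ze^{iuV_J}]\,\E[Fe^{iuV_J}].
\end{equation}
We have to bound this for $J=\{1,\dots,n\}$.

Suppose that $J$ omits a shell. The variables inside and outside that shell are determined by sets at distance at least $r$. By \eqref{dav}, the four expectations factorise and the two products cancel, up to an error $\|F\|_3\eps$. Expanding the product below, and using $2^n\le2L$, we see that \eqref{swap} for the full set equals
$$\E\Big[Z\prod_{l=1}^n(\zeta_l-1)\Big]+\|F\|_3\,\eps.$$

Now $|\zeta_l-1|\le\min(2,a_l+a_l')$, where $a_l:=|e^{iuV_l}-1|$ and $\E a_l\le Ch$. The $a_l$ with even $l$ are determined by sets at mutual distances at least $r$. Therefore
$$\E\prod_l|\zeta_l-1|^3\le8^n\,\E\prod_{l\text{ even}}(a_l+a_l')\le C^nh^{\lfloor n/2\rfloor}+\eps.$$
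As $\|Z\|_{3/2}\le C\|F\|_3$, H\"older's inequality completes the proof.
\end{proof}

Let $\gamma:=10^{-5}$. Let $\omega:=1$ in case (i) of Theorem~\ref{main} and $\omega:=(\ln L)^{3d-j}$ in case (ii). Fix a constant $n$ with $\gamma\lfloor n/2\rfloor>3K$, and put $\rho:=(3n+1)r=L^{o(1)}$.

We say that a variable $F$ with $|F|\le1$ has \emph{influence at most $I$} if there are variables $F_z$ with $|F_z|\le1$, each determined by $\Xi$ in a moderate set at distance at least $\rho$ from $z$, such that
$$\sum_{z\in\Lambda_L\cap\Z^d}\E\big[(1+|X_z|)|F-F_z|\big]\le I.$$

\begin{lma}\label{ode}
Let $F$ have influence at most $I$, and put $\phi_F(u):=\E[Fe^{iuS}]$. For $|u|\le L^{-\gamma}$,
\begin{align}
|\phi_F'(u)+u\sigma^2\phi_F(u)|&\le C\omega u^2\sigma^2|\phi_F(u)|+CI+\eps,\label{ode1}\\
|\phi_F(u)|&\le|\E F|e^{-u^2\sigma^2/4}+(CI+\eps)\min\Big(|u|,\frac1{|u|\sigma^2}\Big).\label{ode2}
\end{align}
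\end{lma}

\begin{proof}
Write $c_z:=c_{z,n}$. By the choice of $n$, the bound in Lemma~\ref{shell} is $\|F\|_3\eps$. In the $z$th term of $\phi_F'(u)=i\sum_z\E[X_zFe^{iuS}]$, replace $X_z,F,S$ by $U_z,F_z,\tilde S$. Apply Lemma~\ref{shell} to $F_ze^{iu(\tilde S-V)}$, and then undo the replacements. This gives
\begin{equation}\label{ode0}
\phi_F'(u)=i\sum_zc_z(u)\phi_F(u)+O(I)+\eps.
\end{equation}

We claim that $c_z(u)=\eps$ if $\dep(z)>2\rho$. The variables $U_ze^{iuV}$ and $e^{iuV}$ are $\F_{Q(z,\rho)}$-measurable. So Lemma~\ref{screen} gives $\E[U_ze^{iuV}\tilde S]=\eps$ and $\E[e^{iuV}\tilde S]=\eps$. On the other hand, Lemma~\ref{shell} applied to $\tilde S-V$ gives
$$\E[U_z(\tilde S-V)e^{iuV}]=c_z(u)\,\E[(\tilde S-V)e^{iuV}]+\eps.$$
Combining these three estimates,
$$c_z'(u)\,\E e^{iuV}=i\big(\E[U_zVe^{iuV}]-c_z(u)\E[Ve^{iuV}]\big)=\eps.$$
Since $c_z(0)=0$, the claim follows.

There remain at most $CL^jr^{d-j}$ cells, and by Lemma~\ref{cum} the sum of $\E X_zS$ over them is $\sigma^2+\eps$. In case (ii) we sum \eqref{taylor1}. In case (i) we sum \eqref{taylor2}, using $\sum_z|\E X_zS^2|\le CL^j$ and $|u|^{q-3}r^{4d}\le1$. As $L^j\le C\sigma^2$, both cases give
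$$i\sum_zc_z(u)=-u\sigma^2+O(\omega u^2\sigma^2)+\eps.$$
This proves \eqref{ode1}.

For large $L$ we have $C\omega L^{-\gamma}\le1/2$. So for almost every $u\in(0,L^{-\gamma})$, the derivative of $|\phi_F|$ is at most $-\frac12u\sigma^2|\phi_F|+CI+\eps$. Gronwall's inequality gives \eqref{ode2}, and negative $u$ are treated in the same way.
\end{proof}

We use the Fourier transform $\hat f(u)=\int f(y)e^{-iuy}dy$, and call the support of $\hat f$ the \emph{spectrum} of $f$. Let $\kappa$ be the probability density proportional to $(\sin(y/4)/y)^4*\one_{[-1,1]}$. It is even, has spectrum in $[-1,1]$, and lies between two positive multiples of $(1+|y|)^{-4}$. Put $\kappa_s(y):=s\kappa(sy)$.

Let $\Pi$ and $\Phi_\sigma$ be the distribution functions of $S$ and of $N(0,\sigma^2)$. The Wasserstein distance is the $L^1$ distance between distribution functions. Together with Berry's smoothing inequality \cite[Section~XVI.3]{Fel71}, this gives
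\begin{equation}\label{berry}
\err(S)\le2\,\vert\!\vert\!\vert(\Pi-\Phi_\sigma)*\kappa_s\vert\!\vert\!\vert+\frac C{s\sigma},\qquad\text{where }\ \vert\!\vert\!\vert f\vert\!\vert\!\vert:=\|f\|_{L^\infty}+\sigma^{-1}\|f\|_{L^1}.
\end{equation}

\begin{lma}\label{low}
Let $\sigma,\omega\ge1$ and $c/\sigma\le s\le1$. Suppose that \eqref{ode1} holds for $F=1$, $I=0$ and $|u|\le s$, and that its constant satisfies $C\omega s\le1/2$. Then $\vert\!\vert\!\vert(\Pi-\Phi_\sigma)*\kappa_s\vert\!\vert\!\vert=O(\omega/\sigma)$.
\end{lma}

\begin{proof}
Put $f(t):=\E e^{itS/\sigma}$ and $e(t):=f'(t)+tf(t)$, for $|t|\le s\sigma$. As in \eqref{ode2}, $|f(t)|\le e^{-t^2/4}+\eps$. Also $|e(t)|\le Ct^2\E|S/\sigma|^3\le CL^{3d}t^2$ by Taylor's formula. With \eqref{ode1}, these give
$$|e(t)|\le C\omega\sigma^{-1}t^2e^{-t^2/4}+\eps|t|.$$
The function $w(t):=f(t)-e^{-t^2/2}$ solves $w'=-tw+e$ with $w(0)=0$. Hence $|w(t)|\le C\omega\sigma^{-1}|t|^3e^{-t^2/4}+\eps t^2$. So $g(t):=\hat\kappa(t/(s\sigma))w(t)/t$ vanishes for $|t|>s\sigma$ and satisfies
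$$|g(t)|+|g'(t)|\le C\omega\sigma^{-1}(1+t^4)e^{-t^2/4}+\eps.$$
Up to a reflection and a factor $\pm i$, $g$ is the Fourier transform of $y\mapsto((\Pi-\Phi_\sigma)*\kappa_s)(\sigma y)$. The supremum of this function is at most $\|g\|_{L^1}$. By the Cauchy--Schwarz inequality and Plancherel's theorem, its $L^1$ norm is at most $C(\|g\|_{L^2}+\|g'\|_{L^2})$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{edge}.} Put $X_z:=\xi_z-\E\xi_z$, $S:=\sum_zX_z$ and $\sigma^2:=\E S^2$. The first assertions of Lemma~\ref{basic}(a) and (c), the expansion \eqref{taylor1} and Lemma~\ref{shell} use only the present hypotheses. In particular $\sigma^2\le CL^d$. For this proof only, let $\omega:=L^dr^{2d}/\sigma^2$, $n:=\lceil\ln L\rceil$ and $s:=c_1/\omega$, with $c_1$ a small constant. We may assume $\omega\le\sigma$.

For $|u|\le s$ we have $h\le Cc_1$. So if $c_1$ is small enough, the bound in Lemma~\ref{shell} is $\|F\|_3\eps$, and \eqref{ode0} holds for $F=1$. Next, Lemma~\ref{shell} with $12$ shells and $F=e^{iu(V_{z,n}-V_{z,12})}$ gives
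$$c_{z,n}(u)=c_{z,12}(u)+O(u^2r^{2d})+\eps.$$
Summing \eqref{taylor1} over $z$ now gives \eqref{ode1} for $F=1$ and $|u|\le s$. Lemma~\ref{low} and \eqref{berry} give $\err(S)\le C\omega/\sigma$, as required. \qed

\subsection{Translating the window}

For Theorem~\ref{main} we must still treat the frequencies between a negative power of $L$ and a small constant. Put $M_*:=\lceil L^{1/10}\rceil$. For a step $\delta\in(0,1]$ to be chosen, let
$$D_l:=W(\Lambda_L+l\delta e_1)-W(\Lambda_L),\qquad\G_m:=\sigma(D_1,\dots,D_m).$$
If $F$ is a function of $(D_1,\dots,D_m)$, let $F^{(l)}$ be the same function of $(D_{l+1}-D_l,\dots,D_{l+m}-D_l)$. By stationarity, $\E D_l=0$ and
\begin{equation}\label{stat}
(F^{(l)},S+D_l)\ \text{ has the same law as }\ (F,S).
\end{equation}
Given a constant $c_0\le1$, we call a triple $(M,m,s)$ \emph{admissible} in the following cases:
\begin{itemize}
\item $d=1$, $m\le M\le M_*$ and $s\le M^{-\gamma}$;
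\item $d\ge2$, $M=M_*$, $m=0$ and $s\le c_0$.
\end{itemize}

\begin{lma}\label{walk}
After a permutation of the coordinates, $c_0$ and $\delta=\delta(L)$ can be chosen so that the following hold.
\begin{description}
\item{(a)} Every $\G_{2M_*}$-measurable $F$ with $|F|\le1$ has influence at most $L^{1/10+o(1)}$.
\item{(b)} If $(M,m,s)$ is admissible and $l\le M$, then $\E|D_l|\le CM^{3/4}$.
\item{(c)} If $(M,m,s)$ is admissible, $F$ is $\G_m$-measurable and $|F|\le1$, then for $1\le l\le M$ and $|u|\le s$,
$$u^2\big|\E\big[\overline F\,F^{(l)}e^{iuD_l}\big]\big|\le C(m+1)M^{1/200}/l.$$
\end{description}
\end{lma}

Let $\mathcal E(A,t)$ be the event that $R(x)\le t$ for every $x\in\Xi$ such that $Q(x,R(x))$ meets $A$. If $n$ unit cubes cover $A$, then $\Pro(\mathcal E(A,t)^c)\le n\psi(t)$ by A2.1. On this event, consider two boxes whose symmetric difference lies in $A$. Their scores agree at every point further than $t$ from the symmetric difference. At every point $x$ within $t$ of $A$, their scores are determined by $\Xi_{Q(x,t)}$.

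\medskip\noindent{\it Proof of Lemma~\ref{walk} for $d=1$.} Take $\delta=1$.

(a) Let $A=[0,2M_*]\cup[L,L+2M_*]$. On $\mathcal E(A,r)$, $F$ equals a function $F^*$ of the points within $2r$ of $A$, with $|F^*|\le1$. Take $F_z=F^*$ if $d(z,A)>2r+\rho$, and $F_z=0$ otherwise. The influence is at most $C(M_*+\rho)$.

(b) We have $D_l=\sum_z(X_z^{\Lambda_L+l}-X_z)$. The cells within $2l$ of $\{0,L\}$ contribute a variable of variance at most $Cl$, by Lemma~\ref{basic}(c). The $L^2$ norms of the other terms have a bounded sum, by Lemma~\ref{basic}(a). So $\E|D_l|\le C\sqrt l$.

(c) We may assume that $l$ is large and $l\ge m$, since otherwise the bound is trivial. We apply Lemma~\ref{ode} to the short window $\Lambda_l=[0,l)$, with $r(l)$ and $\rho(l)$ in place of $r$ and $\rho$. Fix $u$, put $A=[0,l+m]\cup[L,L+l+m]$, and let
$$F_1:=\overline F\,F^{(l)}e^{iu(D_l+W(\Lambda_l))}.$$
On $\mathcal E(A,r(l))$, the sum $\eta_{\Lambda_L+l}(x)-\eta_{\Lambda_L}(x)+\eta_{\Lambda_l}(x)$ vanishes unless $x$ is within $r(l)$ of $\{0,l\}\cup[L,L+l]$. So on this event $F_1$ is a function of the points within $m+2r(l)$ of that set. This neighbourhood is covered by $Cl$ unit intervals, and its part near $L$ is far from $\Lambda_l$. As in (a), the influence of $F_1$ for the window $\Lambda_l$ is at most $C(m+\rho(l))$.

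Since $|u|\le l^{-\gamma}$ and $\Var W(\Lambda_l)\ge cl$, \eqref{ode2} gives
$$\big|\E[F_1e^{-iuW(\Lambda_l)}]\big|\le e^{-cu^2l}+\frac{C(m+\rho(l))}{|u|\,l}.$$
Now use $u^2e^{-cu^2l}\le C/l$ and $\rho(l)\le CM^{1/200}$. \qed

\medskip
For $d\ge2$ we translate by so little that only about $M_*$ relevant points cross the boundary. Points that share a coordinate cross together and their effects may cancel, so we first identify where the non-zero changes occur.

\medskip\noindent{\it Proof of Lemma~\ref{walk} for $d\ge2$.}

\emph{Step 1: aligned points.} Let $Q,Q'$ be unit cubes at distance $t$, and let $0\le\tau\le1$. Then
\begin{equation}\label{align}
\E\,\#\{x\in\Xi_Q:\ |x_1-y_1|\le\tau\text{ for some }y\in\Xi_{Q'}\}\le C\tau+\psi(t).
\end{equation}
To see this, cut $Q$ into $n$ slices of width $1/n\ge\tau$. The count in a slice has mean $C/n$, and $Q'$ has a point with first coordinate within $1/n$ of that slice with probability at most $C/n$. By \eqref{dav}, the left side of \eqref{align} is at most $C/n+n\psi(t)$. Optimising over $n$ gives \eqref{align}. The same bound holds for the other coordinates.

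Taking $\tau=0$ shows that, almost surely, every hyperplane perpendicular to an axis contains finitely many points. Let $\mathcal E$ be the event that $\mathcal E([-4L,4L]^d,r)$ occurs and that no point in $[-4L,4L]^d$ shares a coordinate with a point at distance greater than $r$. Then $\Pro(\mathcal E^c)=\eps$.

\emph{Step 2: jumps.} The \emph{jump} of a box across one of its faces is $\sum_y(\eta_{\Lambda^\bullet}(y)-\eta_{\Lambda^\circ}(y))$, where $\Lambda^\bullet$ and $\Lambda^\circ$ are the box with and without that face. Almost surely, for all boxes, this sum has finitely many non-zero terms. It vanishes unless the face contains a point of $\Xi$. When a face of a bounded box moves, $W$ changes by the sum of the jumps at the positions passed, with a minus sign if the box shrinks.

A \emph{cone} is a box whose factors have the form $\R$, $[a,\infty)$ or $(-\infty,a)$. Call a face of a cone \emph{active} if, with positive probability, the jump across it is non-zero for some position of that face. By stationarity, this property is invariant under translations of the cone. Let $k$ be the largest number of factors $\R$ in a cone with an active face, and let $k=0$ if there is no such cone.

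Translate $\Lambda_L$ by at most $2L$ along an axis, moving first its front face and then its back face. Suppose that $\mathcal E$ occurs and that the moving face contains a point $x\in\Xi$. Then all points on this face lie in $Q(x,r)$, and only $y\in Q(x,2r)$ contribute to the jump. So the jump depends only on $\Xi$ and the box inside $Q(x,3r)$. It equals the jump of the cone obtained by discarding the faces that miss $Q(x,3r)$. Hence, almost surely on $\mathcal E$, it vanishes unless $x$ is within $3r$ of at least $d-1-k$ other faces.

\emph{Step 3: $k\ge1$.} Suppose $k=0$, and put $Z_i:=W(\Lambda_L+2Le_i)-W(\Lambda_L)$. By Step 2, on $\mathcal E$ this is a function of the points in $[-4L,4L]^d$ within $6r$ of the lines through the vertices of $\Lambda_L$ parallel to $e_i$. As in Lemma~\ref{basic}(a), it is within $\eps$ in $L^2$ of such a function. So $\E X_zZ_i=\eps$ if $z$ is further than $8r$ from these lines.

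On the other hand, $\E X_zS=-\E X_zZ_i+\eps$ for all $z\in\Lambda_L$, by Lemma~\ref{basic}(c). Taking $i=1$ and $i=2$, we find that $\E X_zS=\eps$ unless $z$ is within $8r$ of a vertex. Thus $\sigma^2\le Cr^d$, which contradicts $j\ge1$.

\emph{Step 4: proof of (a) and (b).} Fix a cone with $k$ factors $\R$ and an active face, and permute the coordinates so that this face is perpendicular to $e_1$. Put $\delta:=L^{-k}$ and $\tau:=2M_*\delta$. Let $\mathcal T$ be the set of points of $[0,L)^{d-1}$ within $3r$ of at least $d-1-k$ of its facets, and let
$$\mathcal S_t:=\big([0,t)\cup[L,L+t)\big)\times\mathcal T.$$
Then $\Vol(\mathcal S_\tau)\le CM_*r^d$. Share each signed jump equally among the points on the face. By Step 2, almost surely on $\mathcal E$,
\begin{equation}\label{jumps}
D_l=\sum_{x\in\Xi\cap\mathcal S_{l\delta}}\Delta(x),\qquad l\le2M_*,
\end{equation}
where $\Delta(x)$ is a function of $x$ and $\Xi_{Q(x,3r)}$. On $\mathcal E$ we also have $|\Delta(x)|\le2\sum_{y\in\Xi_{Q(x,2r)}}\eta^*(y)$. Put $Y(x):=\sum_{y\in\Xi_{Q(x,3\rho)}}(1+\eta^*(y))$. By stationarity, H\"older's inequality and A2.2,
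\begin{equation}\label{campbell}
\E\sum_{x\in\Xi\cap\mathcal S_\tau}Y(x)^2=\Vol(\mathcal S_\tau)\,\E\sum_{x\in\Xi\cap[0,1)^d}Y(x)^2\le M_*^{1+o(1)}.
\end{equation}

For (a), obtain $F_z$ from $F$ by substituting the sums \eqref{jumps} with the points of $Q(z,\rho+3r)$ left out. On $\mathcal E$ we have $F_z=F$, unless $\Xi\cap\mathcal S_\tau$ has a point in $Q(z,\rho+3r)$. So the influence is at most
$$C\,\E\sum_{x\in\Xi\cap\mathcal S_\tau}(\rho^d+Y(x))+\eps\le M_*^{1+o(1)}.$$

For (b), let $d_z$ be the part of the sum \eqref{jumps} that comes from the cell $z$. For any point $x$ in that cell, $Y(x)$ bounds the number of terms, and on $\mathcal E$ each term is at most $2Y(x)$ in modulus. So \eqref{campbell} gives $\sum_z\E[|d_z|^{3/2}\one_{\mathcal E}]\le M_*^{1+o(1)}$. Put $d_z':=d_z\one_{|d_z|\le M_*^{2/3}}$. Then
$$\E\Big|D_l-\sum_zd_z'\Big|\le M_*^{2/3+o(1)},\qquad\Var\sum_zd_z'\le Cr^d\sum_z\E(d_z')^2+\eps\le M_*^{4/3+o(1)},$$
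where we used \eqref{dav} for cells at distance greater than $8r$. Since $\E D_l=0$, part (b) follows.

\emph{Step 5: proof of (c).} Here $F$ is constant, so it is enough to show that
\begin{equation}\label{cf}
|\E e^{iuD_l}|\le e^{-cu^2l}+3/M_*,\qquad|u|\le c_0,\ 1\le l\le M_*.
\end{equation}
Put $t:=l\delta$. Cut $[0,L)^{d-1}$ into cubes of side $b:=L/\lceil L^{1/2}\rceil$, and delete from $\mathcal T$ everything within $4r$ of the cuts. Call the part of $\mathcal T$ that remains in one cube a \emph{block}. The deleted part has volume at most $CL^kr^d/b$. So the probability that a point of $\Xi\cap\mathcal S_\tau$ projects into it is at most $CM_*r^d/b\le1/M_*$.

Each block contributes two partial sums $Z$ to \eqref{jumps}, one for each of the slabs $[0,t)$ and $[L,L+t)$. These sums are determined by sets at mutual distances at least $2r$. By \eqref{dav},
\begin{equation}\label{product}
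|\E e^{iuD_l}|\le\prod_Z|\E e^{iuZ}|+3/M_*.
\end{equation}
A block has volume at most $Cb^kr^d$, and $\tau b^kr^d\to0$. Hence $\Pro(Z=0)\ge1/2$ for each $Z$.

The cone fixed in Step 4 corresponds to one of the two slabs and to a $k$-dimensional face $E$ of $[0,L)^{d-1}$. Position the cone along $E$. Call $x\in\Xi$ \emph{selected} if, when the active face is placed through $x$, three conditions hold:
\begin{itemize}
\item $x$ is the lexicographically first point of $\Xi$ on that face;
\item $(x_2,\dots,x_d)$ is within $t_0$ of the affine span of $E$;
\item the jump has modulus in $[c_0,1/c_0]$.
\end{itemize}
The selected points are stationary in the direction $e_1$ and along $E$. Since the face is active, their intensity is positive for suitable constants $t_0$ and $c_0$, which do not depend on $L$.

At least $c(L/b)^k$ of the cubes meet $E$ and touch only those facets that contain $E$. Fix the block in such a cube, and let $Z$ be its partial sum in the chosen slab. The expected number of selected points in this slab and block, at distance at least $6r$ from the cuts, is at least $ctb^k$.

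Discard such a point $x$ if some $y\in\Xi$ projects into the block and satisfies $0<|y_1-x_1|\le\tau$. Split according to whether $|y-x|\le t_1$. By \eqref{align} and stationarity in the direction $e_1$, the expected number of discarded points is at most
$$Ctb^k\big(\lambda(\tau,t_1)+\psi(t_1)+\tau b^kr^d\big).$$
Here $\lambda(\tau,t_1)$ is the intensity of the points $x\in\Xi$ that have a neighbour $y\in\Xi_{Q(x,t_1)}$ with $0<|y_1-x_1|\le\tau$. For fixed $t_1$ it tends to $0$ with $\tau$, by dominated convergence. Choosing $t_1$ large and then $L$ large, we lose at most half of the expected number.

At most one selected point survives. If one does and $\mathcal E$ occurs, then $|Z|$ is the modulus of its jump. Therefore
$$\Pro(c_0\le|Z|\le1/c_0)\ge ctb^k-\eps\ge c'tb^k.$$
With $Z'$ an independent copy of $Z$, we get for $|u|\le c_0$
$$|\E e^{iuZ}|^2=\E\cos u(Z-Z')\le1-\Pro(Z'=0)\,\E(1-\cos uZ)\le1-cu^2tb^k.$$
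Multiplying over the $c(L/b)^k$ blocks in \eqref{product}, and using $tL^k=l$, gives \eqref{cf}. \qed

\subsection{High frequencies and the main theorem}

We now use random test functions. A random function $P:\R\to\R$ has \emph{size at most $B$} if
$$\|P\|_{L^1}\le B\ \text{ almost surely},\qquad\E\int|y|\,|P(y)|\,dy\le B.$$
Convolution with $\kappa_s$, $s\le1$, multiplies the size by at most $C/s$. The next lemma replaces a test function of mean zero by an equivalent one with small $L^1$ norm.

\begin{lma}\label{average}
Let $(M,m,s)$ be admissible. Let $P$ be a $\G_m$-measurable random function of size at most $B$, with spectrum in $[-s,s]$ and $|\hat P(u)|\le B|u|$. Put
$$G(y):=\frac1M\sum_{l=0}^{M-1}P^{(l)}(y+D_l).$$
Then $G$ is $\G_{m+M}$-measurable, has spectrum in $[-s,s]$ and has size at most $CBM^{3/4}$. Moreover, $\E G(S-x)=\E P(S-x)$ for all $x$, and
$$\E\|G\|_{L^1}\le CB(m+1)M^{-1/13}.$$
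\end{lma}

\begin{proof}
The identity follows from \eqref{stat}, and the size bound from Lemma~\ref{walk}(b). Expand $|\hat G(u)|^2$, use stationarity, and apply Lemma~\ref{walk}(c) to $F=\hat P(u)/(B|u|)$. This gives
$$\E|\hat G(u)|^2\le\frac2M\sum_{l=0}^{M-1}\Big|\E\Big[\overline{\hat P(u)}\,\hat P^{(l)}(u)e^{iuD_l}\Big]\Big|\le CB^2(m+1)M^{-99/100}.$$
As $s\le1$, the same bound holds for $\E\|G\|_{L^2}^2$ by Plancherel's theorem. Use the Cauchy--Schwarz inequality on $|y|\le T:=M^{5/6}$ and the size bound elsewhere:
$$\E\|G\|_{L^1}\le CB\big(T(m+1)M^{-99/100}\big)^{1/2}+CBM^{3/4}/T\le CB(m+1)M^{-1/13}.\qedhere$$
\end{proof}

\noindent{\it Proof of Theorem~\ref{main}.} Put $s_*:=L^{-1/1000}$. We choose scales $s_0>s_1>\dots>s_N=s_*$ as follows.
\begin{itemize}
\item If $d\ge2$, take $N=1$ and $s_0=c_0$.
\item If $d=1$, take $s_{i+1}=s_i^{100}$, with $N$ such that $c_1^{100}<s_0\le c_1$ for a small constant $c_1$.
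\end{itemize}
Let $M_0:=0$ and $M_i:=\lceil s_i^{-100}\rceil$ for $i\ge1$. Then $M_N=M_*$. For $0\le i<N$, we have $M_i\le2/s_{i+1}$, and $(M_{i+1},2M_i,s_i)$ is admissible.

By Lemmas~\ref{ode} and~\ref{low},
$$\vert\!\vert\!\vert(\Pi-\Phi_\sigma)*\kappa_{s_*}\vert\!\vert\!\vert\le C\omega/\sigma.$$
Since $\kappa$ is even, Taylor's formula gives $\vert\!\vert\!\vert\Phi_\sigma*\kappa_s-\Phi_\sigma\vert\!\vert\!\vert\le C(s\sigma)^{-2}\le C/\sigma$ for $s\ge s_*$. In view of \eqref{berry} with $s=s_0$, it remains to prove that
\begin{equation}\label{goal}
\vert\!\vert\!\vert\Pi*\kappa_{s_0}-\Pi*\kappa_{s_*}\vert\!\vert\!\vert\le C/\sigma.
\end{equation}
Put $g_i(y):=\int_{-\infty}^{-y}(\kappa_{s_i}-\kappa_{s_{i+1}})$. Then
$$(\Pi*\kappa_{s_0}-\Pi*\kappa_{s_*})(x)=\sum_{i<N}\E g_i(S-x).$$
The function $g_i$ has spectrum in $[-s_i,s_i]$ and size at most $Cs_{i+1}^{-2}$. As $\kappa$ is even with a finite second moment, $|\hat g_i(u)|\le Cs_{i+1}^{-2}|u|$.

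\emph{The $L^1$ norm.} Apply Lemma~\ref{average} to $P=g_i$ with $M=M_{i+1}$. It gives
$$\int|\E g_i(S-x)|\,dx\le\E\|G\|_{L^1}\le Cs_{i+1}^4.$$
The sum of these bounds over $i$ is at most $C$, as required.

\emph{The supremum.} Fix a sign $\pm$. We construct random functions $H_0=0,H_1,\dots,H_N$ such that $H_i$ is $\G_{2M_i}$-measurable, has spectrum in $[-s_i,s_i]$ and has size at most $M_i$. They will satisfy, for all $x$,
\begin{align}
\E H_i(S-x)\pm\E g_i(S-x)&\le\E H_{i+1}(S-x),\label{rec1}\\
\E\|H_{i+1}\|_{L^1}&\le\E\|H_i\|_{L^1}+Cs_{i+1}^3.\label{rec2}
\end{align}

Given $H_i$, write $s:=s_{i+1}$ and put
$$P:=H_i-H_i*\kappa_s\pm g_i.$$
Since $M_i\le2/s$ and $|1-\hat\kappa(u/s)|\le C|u|/s$, Lemma~\ref{average} applies to $P$ with $B=Cs^{-2}$ and the triple $(M_{i+1},2M_i,s_i)$. The resulting function $G$ has size at most $Cs^{-77}$, and $\E\|G\|_{L^1}\le Cs^{-3+100/13}\le Cs^4$.

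Let $\chi$ be a Schwartz function with $\hat\chi=1$ on $[-1,1]$. Then $G=G*\chi$, and $|\chi|\le C_2s^{-1}\kappa_s$ for a constant $C_2$. Hence $|G|\le C_2s^{-1}|G|*\kappa_s$ pointwise. Define
$$H_{i+1}:=\big(H_i+C_2s^{-1}|G|\big)*\kappa_s.$$
This function is $\G_{2M_{i+1}}$-measurable and has spectrum in $[-s,s]$. Its size is at most $Cs^{-79}$, which is at most $M_{i+1}$ when $c_1$ is small and $L$ is large. The left side of \eqref{rec1} equals $\E(H_i*\kappa_s)(S-x)+\E G(S-x)$, so \eqref{rec1} holds. Since $\kappa_s$ is a probability density, \eqref{rec2} holds too.

Summing over $i$ gives
$$\pm\sum_{i<N}\E g_i(S-x)\le\E H_N(S-x),\qquad\E\|H_N\|_{L^1}\le C.$$
The function $H_N$ contains only low frequencies. For each $u$, the variable $F=\hat H_N(u)/M_*$ is $\G_{2M_*}$-measurable, with $|F|\le1$ and $|\E F|\le C/M_*$. By Fourier inversion, Lemma~\ref{walk}(a) and \eqref{ode2},
\begin{align*}
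|\E H_N(S-x)|&\le\int_{|u|\le s_*}\big|\E[\hat H_N(u)e^{iuS}]\big|\,du\\
&\le\int_{|u|\le1}\Big(Ce^{-u^2\sigma^2/4}+M_*L^{1/10+o(1)}\min\Big(|u|,\frac1{|u|\sigma^2}\Big)\Big)du
\le\frac C\sigma+\frac{L^{1/5+o(1)}}{\sigma^2}.
\end{align*}
Since $\sigma\ge cL^{1/2}$, this is at most $C/\sigma$. This proves \eqref{goal}, and the theorem follows. \qed

\end{document}
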